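# Sheaves near a submanifold of a homogeneous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a connected submanifold of a homogeneous complex projective manifold $X$, such as an abelian variety or a flag variety. Suppose its normal bundle is $k$-ample and $\dim Y\ge k+2$. With no bound on the codimension, we determine all reflexive sheaves on a neighbourhood of $Y$ and all vector bundles on its formal neighbourhood. They come from an étale 2-cover of $X$ whose stabiliser is $\pi_2(X,Y)$. Consequently Grothendieck's effective Lefschetz condition holds if and only if $\pi_1(Y)\to\pi_1(X)$ is onto and $\pi_2(X,Y)$ has no non-trivial finite quotient.

## 0. F.A.Q.

### 0.0. The problem and its answer

**0.0.1. What is the problem?**

Given a vector bundle near $Y\subset X$, one asks whether it comes from $X$. For Euclidean neighbourhoods this is Griffiths' extension problem [Gr]. For the formal neighbourhood $\hat X$ it is Grothendieck's [SGA2], [Ha, Ch. IV].

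One says that $\mathrm{Lef}(X,Y)$ holds if, for every vector bundle on a Zariski neighbourhood of $Y$, formal sections are algebraic on some smaller Zariski neighbourhood. One says that $\mathrm{Leff}(X,Y)$ holds if, in addition, every vector bundle on $\hat X$ is the completion of one on a Zariski neighbourhood.

**0.0.2. What is the answer?**

Let $X$ be homogeneous, with $k$ as in I.a.1. In particular $k=0$ means that the normal bundle is ample. Let $\mathcal X\to X$ be the étale 2-cover of II.a.3.

**Theorem.** *Suppose $\dim Y\ge k+2$.*

**(A)** *Reflexive sheaves on $\mathcal X$ are equivalent to germs along $Y$ of reflexive sheaves on $X$.*

**(B)** *Germs of vector bundles along $Y$ are equivalent to vector bundles on $\hat X$.*

**(C)** *The following are equivalent:*

1. *$\mathrm{Leff}(X,Y)$ holds.*
2. *Restriction is an equivalence from reflexive sheaves on $X$ to their germs along $Y$.*
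3. *$\pi_1(Y)\to\pi_1(X)$ is onto, and $\pi_2(X,Y)$ has no non-trivial finite quotient.*

These are proved in II.b.2, III.b.1–2 and III.c.1 respectively.

**0.0.3. What was known?**

Grothendieck proved Leff for complete intersections of dimension at least 2. Faltings proved it for irreducible $Y\subset\mathbb P^n$ with $2\dim Y>n$ [F1], and studied small codimension in homogeneous spaces [F2]. On the analytic side there are the transplanting theorems of Barth [Ba] and Sommese [So1].

Projective space has a further literature, notably Ogus's topological study of its formal neighbourhoods [Og]. The point of this paper is the other homogeneous spaces. There, as far as we know, the existing extension theorems for bundles need small codimension or special equations.

**0.0.4. Is there an example beyond small codimension?**

Let $C$ be a curve of genus $g$ with no $g^1_d$, where $d\ge2$. Take $Y=\mathrm{Sym}^dC$ in the Jacobian $X$. The conormal space at $D$ is $H^0(K_C-D)$. A canonical divisor contains finitely many $D$, so $k=0$. Since $\pi_1(Y)=\pi_1(X)$ and $\pi_2(X)=0$, Leff holds, however large $g$ is compared with $d$.

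In contrast, let $Y$ be the Fano surface of a general cubic threefold, inside its intermediate Jacobian. Again $k=0$, but $\pi_2(X,Y)=\mathbb Z/2$ by [Co]. So some vector bundle near $Y$ does not extend, even as a coherent sheaf.

**0.0.5. Can the hypothesis be weakened?**

The bound $k+2$ is sharp. Take $Y=(\text{line})\times\mathbb P^k\subset\mathbb P^2\times\mathbb P^k$. Condition (3) holds. However $H^1(\hat X,\mathcal O)$ is infinite dimensional, so there are non-algebraic formal line bundles. We do not treat singular $Y$ or positive characteristic.

### 0.I. The method

**0.I.1. Why does $\pi_2$ appear?**

A germ along $Y$ extends to a tube whose size does not depend on the germ. It can therefore be carried along as $Y$ is moved by the group. The translates of $Y$ through a given point form a space with fundamental group $\pi_2(X,Y)$, and this group acts on the stalk there. So the continuation of the germ lives on a gerbe.

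**0.I.2. Which ideas are borrowed?**

Moving $Y$ by the group is Barth's idea, developed by Sommese. The dual Finsler norm of I.c follows Sommese [So2]. The local extension theorem is Siu's [Si]. For étale 2-covers and their monodromy we use Giraud [Gi] and McQuillan [McQ]. Proving convergence through a family of deformations is in the spirit of Hirschowitz [Hi] and Hwang [Hw].

## I. Concave tubes

### I.a. Notation

**I.a.1. Set Up.** By Borel–Remmert, $X=(V/\Lambda)\times(G_s/P)$. Here $V/\Lambda$ is an abelian variety, $G_s$ is simply connected semisimple, and $P$ is parabolic. Either factor may be a point. Put
$$G=V\times G_s,\qquad H=\Lambda\times P,$$
so that $X=G/H$. We have $\pi_1(G)=\pi_2(G)=0$.

Let $Y\subset X$ be a connected closed submanifold through the base point. Write $d$ for its dimension, $c\ge1$ for its codimension, and $N$ for its normal bundle. The Lie algebra $\mathfrak g$ generates $T_X$, so $N^\vee\subset Y\times\mathfrak g^\vee$. The bundle $\mathbf P$ of lines in $N^\vee$ therefore has a map
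$$\gamma:\mathbf P\to\mathbb P(\mathfrak g^\vee).$$
Let $k$ be the largest dimension of a fibre of $\gamma$. **Throughout, $d\ge k+2$.**

For $Z\subset X$ open or compact, $\mathrm{Refl}(Z)$ is the category of $\mathcal O_X|_Z$-modules which are locally restrictions of reflexive coherent analytic sheaves. For compact $Z$ this is the category of germs along $Z$.

### I.b. Crossing a concave boundary

Let $\Omega=\{\psi<0\}$ be a domain in an $n$-dimensional manifold, with $d\psi\ne0$ at a boundary point $p$. Call $\Omega$ *2-concave at $p$* if the Levi form of $\psi$ is negative definite on a 2-plane in the complex tangent space of $\partial\Omega$ at $p$.

**I.b.1. Fact.** *Suppose $\Omega$ is 2-concave at $p$.*

*(a) If $\mathcal H$ is reflexive near $p$, its sections over $\Omega$ near $p$ extend uniquely to germs at $p$.*

*(b) Every reflexive sheaf $\mathcal E$ on $\Omega$ extends, as a reflexive sheaf, to a neighbourhood of $p$.*

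*Proof.* For $\mathcal H=\mathcal O$, (a) is Levi's extension theorem. In general $\mathcal H$ is locally the kernel of a map of free sheaves, and (a) follows.

For (b) we use the following case of the main theorem of [Si].

> Let $D\subset\mathbb C^{n-2}$ be a domain, $D'\subset D$ non-empty and open, and $B_0\Subset B$ concentric bidiscs. A reflexive sheaf on
> $$\big(D\times(B\setminus\bar B_0)\big)\cup(D'\times B)\tag{I.1}$$
> extends to a coherent sheaf on $D\times B$.

Choose coordinates $(t,z)\in\mathbb C^{n-2}\times\mathbb C^2$ at $p$ with $d\psi(p)=d\operatorname{Re}t_1$ and $\psi(0,z)=-|z|^2+O(|z|^3)$. Choose $B$, then $B_0$, then $D$, small. For $t\in D$ the function $\psi(t,\cdot)$ is then concave on $\bar B$, and
$$K_t=\{z\in\bar B:\psi(t,z)\ge0\}$$
is a compact convex subset of $B_0$. The set $D'$ of $t$ with $K_t=\emptyset$ is open and non-empty, so the figure (I.1) lies in $\Omega$. Siu's theorem, followed by the double dual, gives a reflexive $\mathcal E'$ on $D\times B$ and an isomorphism $\alpha:\mathcal E\to\mathcal E'$ over (I.1).

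It remains to extend $\alpha$ over the points $(t,z)\in\Omega$ with $z\in\bar B_0$. Fix a bidisc $B_0\Subset B'\Subset B$. Separating $z$ from $K_t$ gives a convex set
$$W=D_t\times\big(B'\cap\{\operatorname{Re}\ell>b\}\big)\ni(t,z)$$
with closure in $\Omega\cap(D\times B)$. Here $\ell$ is complex linear and $D_t$ is a small ball about $t$.

Holomorphic functions on $W\setminus(D_t\times\bar B_0)$ extend to $W$, by Cauchy's formula on the lines $\ell=\text{const}$. On $W$ the reflexive sheaf $\mathcal Hom(\mathcal E,\mathcal E')$ is the kernel of a map of free sheaves, so $\alpha$ extends to $W$.

A non-empty intersection of two half-spaces in $\mathbb C^2$ contains a real line through each of its points. So if two sets $W$ meet, their convex intersection is not contained in $D\times\bar B_0$, and the two extensions agree by the identity theorem. The same argument extends $\alpha^{-1}$. ∎

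### I.c. Tubes of a fixed size

**I.c.1. Claim.** *There is a function $F$ on $N$, smooth and positive off the zero section, such that $F(av)=|a|^2F(v)$ and $\{F<1\}$ is 2-concave at every boundary point.*

*Proof.* A Hermitian norm on $\mathfrak g^\vee$ gives a function $\rho_0=|\lambda|^2$ on $N^\vee$. Its curvature on $\mathbf P$ is $\gamma^*\omega_{FS}\ge0$.

A semi-ample line bundle whose associated map has fibres of dimension at most $k$ has a smooth metric whose curvature has at most $k$ non-positive eigenvalues at each point [Ma, Theorem 1.4]. Write such a curvature as $\gamma^*\omega_{FS}+i\partial\bar\partial u$, and put $\rho=\rho_0e^{\delta u}$. For $0<\delta\le1$ the curvature of $\rho$ is a convex combination of these two forms. So it too has at most $k$ non-positive eigenvalues.

Define
$$F(v)=\max_{\lambda\ne0}\ |\lambda(v)|^2/\rho(\lambda).$$
For $\delta=0$ and $v\ne0$, the maximum is attained at a unique point $[\lambda]$ and is non-degenerate. Also the curvature is positive along the fibres of $\mathbf P\to Y$. By compactness these properties persist for small $\delta>0$, which we now fix. Thus $F$ is smooth off the zero section.

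Fix $v_0\neq0$ over a point $y=0$. Choose a local frame in which $v_0=(1,0)$ and the maximising covector is $(1,0)$. Write
$$v=(1,w),\qquad \lambda=(1,\mu),\qquad h(y,\mu)=\log\rho(y,\lambda).$$
The maximising $\mu$ solves $w/(1+\mu\cdot w)=\partial h/\partial\mu$. To first order at the origin this reads
$$w=h_{\mu y}\,y+h_{\mu\bar y}\,\bar y+h_{\mu\mu}\,\mu+h_{\mu\bar\mu}\,\bar\mu.$$
Since $h_{\mu\bar\mu}$ is invertible, there is a complex linear map $M$ with $h_{\mu\bar y}+h_{\mu\bar\mu}\bar M=0$. Put $w(y)=(h_{\mu y}+h_{\mu\mu}M)y$.

Along the holomorphic section $v(y)=(1,w(y))$ the maximiser is $My+O(|y|^2)$. Hence
$$\log F(v(y))=\log|1+My\cdot w(y)|^2-h(y,My)+O(|y|^3).$$
The first term is pluriharmonic. The Levi form of $h$ has at least $d-k\ge2$ positive eigenvalues on the $d$-dimensional graph of $M$. So the Levi form of $\log F\circ v$ has at least two negative eigenvalues.

Multiplying $v$ by the exponential of a linear function leaves this Levi form unchanged. For a suitable choice it makes the section tangent to the level set of $F$ at $v_0$. ∎

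**I.c.2. Fact/Definition.** *Let $\tau$ be a smooth tubular neighbourhood map from $N$ to $X$ inducing the identity on $Y$ and on normal bundles. For some $r_0>0$, the* tubes
$$T_r=\tau\{F<r^2\},\qquad 0<r<r_0,$$
*are 2-concave at every boundary point.*

*Proof.* In holomorphic coordinates $(y,w)$ with $Y=\{w=0\}$, we have
$$\tau(y,v)=\big(y+O(|v|),\ v+O(|v|^2)\big).$$
In the rescaled holomorphic coordinates $(y,w/r)$, the map $(y,v)\mapsto\tau(y,rv)$ tends to the identity in $C^2$ on compact sets as $r\to0$. Since 2-concavity is an open condition and $\{F=1\}$ is compact, I.c.1 gives the result. ∎

**I.c.3. Corollary.** *For $r<r_0$, restriction $\mathrm{Refl}(T_r)\to\mathrm{Refl}(Y)$ is an equivalence.*

*Proof.* By I.b.1, direct image from $T_s$ to $\bar T_s$ is inverse to the restriction $\mathrm{Refl}(\bar T_s)\to\mathrm{Refl}(T_s)$. As $\bar T_s$ is compact, objects and morphisms on $T_s$ extend to a slightly larger tube.

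Tubes are connected and reflexive sheaves are torsion free, so a morphism is determined by its germ along $Y$. Thus, given two sheaves on $T_r$ and a germ of a morphism, the supremum of the radii to which it extends is attained. By the first paragraph this supremum is $r$. So restriction is fully faithful, for every radius.

Full faithfulness lets us glue the extensions of an object over an increasing union of tubes. The same supremum argument then gives essential surjectivity. ∎

## II. The étale 2-cover

### II.a. The space of translates

**II.a.1. Set Up.** Let $\Phi\subset G$ be the inverse image of $Y$. It is a principal $H$-bundle over $Y$. Since $G$ is 2-connected,
$$\pi_0(\Phi)=\pi_1(X,Y),\qquad \Gamma:=\pi_1(\Phi,1)=\pi_2(X,Y).$$
In particular $\Phi$ is connected if and only if $\pi_1(Y)\to\pi_1(X)$ is onto.

Consider the map
$$e:G\times Y\to X,\qquad (g,y)\mapsto gy.$$
A holomorphic section $s$ of $G\to X$ over an open set $U$ gives an isomorphism
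$$e^{-1}(U)\cong U\times\Phi,\qquad (g,y)\mapsto\big(gy,\ g^{-1}s(gy)\big).\tag{II.1}$$
Replacing $s$ by $sh$, for $h:U\to H$, changes the coordinates $(x,\phi)$ to $(x,\phi h(x))$.

**II.a.2. Fact.** *The image of $\pi_1(Y)$ has finite index in $\pi_1(X)=\Lambda$, and $\Gamma$ is finitely generated.*

*Proof.* The holomorphic 1-forms on $X$ form the subspace $V^\vee\subset\mathfrak g^\vee$. For $\omega\ne0$ in it, the zero set of the pulled-back form on $Y$ is the projection of $\gamma^{-1}[\omega]$. So it has codimension at least 2. In particular $H^1(X,\mathbb R)\to H^1(Y,\mathbb R)$ is injective, which proves the first assertion.

Let $K$ be the kernel of $\pi_1(Y)\to\Lambda$. We use two theorems.

- By [BNS, Theorem B1], $K$ is finitely generated unless some non-zero real character of $\pi_1(Y)$ vanishing on $K$ lies outside the Bieri–Neumann–Strebel invariant.
- By [De, Théorème 1.1], a character outside that invariant is pulled back along a fibration of $Y$ over a hyperbolic orbifold curve of positive genus.

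The holomorphic 1-form corresponding to such a pulled-back character vanishes along a divisor. Indeed, in genus at least 2 it vanishes on a fibre, and in genus 1 it vanishes on a multiple fibre. But a character vanishing on $K$ comes from some $\omega\in V^\vee$, and those have no divisorial zeros.

Hence $K$ is finitely generated. So is $\Gamma$, by the exact sequence $\pi_2(X)\to\Gamma\to K\to1$. ∎

**II.a.3. Definition.** For $O\subset G$ open, let $\mathcal C(O)$ be the category of $e^{-1}\mathcal O_X$-modules on $O\times Y$ which are locally of the form $e^{-1}\mathcal E$ with $\mathcal E$ reflexive coherent. These categories form a stack $\mathcal C$ on $G$.

In a chart (II.1), with $\Phi$ connected, an object of $\mathcal C(G)$ is a reflexive sheaf on $U$ together with an action of $\Gamma$. In general it is a sheaf on the stack $\mathcal X\to X$ whose fibres are the fundamental groupoids of the fibres of $e$. This is an étale 2-cover in the sense of [McQ], that is, a locally constant gerbe over a covering space. By a *reflexive sheaf on $\mathcal X$* we mean an object of $\mathcal C(G)$.

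### II.b. Transport

**II.b.1. Claim.** *The stack $\mathcal C$ is locally constant, and its stalk at $g$ is $\mathrm{Refl}(gY)$.*

*Proof.* Restriction to $\{g\}\times Y$ gives a functor from the stalk to $\mathrm{Refl}(gY)$. It is essentially surjective, since we may apply $e^{-1}$ to a representative of a germ. It is fully faithful, since $\mathcal Hom$ of finitely presented modules commutes with restriction, and sections over the compact set $\{g\}\times Y$ extend to a neighbourhood.

Choose tubes $T^1\Subset T^2\Subset T^3\Subset T^4$ of radii less than $r_0$. Choose a symmetric neighbourhood $O$ of $1\in G$ with $OT^i\subset T^{i+1}$. For $g'\in gO$ we have restriction functors
$$\mathrm{Refl}(gT^4)\to\mathrm{Refl}(g'T^3)\to\mathrm{Refl}(gT^2)\to\mathrm{Refl}(g'T^1).$$
By I.c.3 the composite of the first two is an equivalence, and so is the composite of the last two. Hence all three are equivalences. Therefore $\mathrm{Refl}(gT^2)\to\mathrm{Refl}(g'Y)$ is an equivalence.

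Thus $e^{-1}$ defines a map from the constant stack on $gO$ with value $\mathrm{Refl}(gT^2)$ to $\mathcal C|_{gO}$, and this map is an equivalence on every stalk. ∎

**II.b.2. Proposition (Theorem A).** *Restriction $\mathcal C(G)\to\mathrm{Refl}(Y)$ is an equivalence.*

*Proof.* For two objects of $\mathcal C(G)$, the sheaf of morphisms on $G$ is locally constant. Since $\pi_1(G)=0$ it is constant. This gives full faithfulness.

The sheaf of isomorphism classes of objects of $\mathcal C$ is constant for the same reason. The objects in the class of a given $\mathcal E\in\mathrm{Refl}(Y)$ therefore form a locally constant gerbe on $G$, with discrete stabiliser $\mathrm{Aut}(\mathcal E)$.

Such a gerbe on a 2-connected manifold is trivial [Gi, IV.3], [McQ, §II.e]. Indeed, its band is constant because $\pi_1(G)=0$. It is then classified by an element of $H^2(G,Z)=0$, where $Z$ is the centre of $\mathrm{Aut}(\mathcal E)$. A global object of the gerbe is the required extension. ∎

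### II.c. Extension to $X$

**II.c.1. Fact.** *If $\Phi$ is connected and $\Gamma$ has no non-trivial finite quotient, then $\mathrm{Refl}(X)\to\mathrm{Refl}(Y)$ is an equivalence.*

*Proof.* Finitely generated linear groups are residually finite, by Malcev's theorem. So, by II.a.2, every finite dimensional representation of $\Gamma$ is trivial.

In a chart (II.1), an object of $\mathcal C(G)$ is a coherent sheaf $\mathcal E$ with a $\Gamma$-action. The action is trivial on each $\mathcal E_x/\mathfrak m_x^j\mathcal E_x$, hence on $\mathcal E$ by Krull's intersection theorem. Thus $e^{-1}:\mathrm{Refl}(X)\to\mathcal C(G)$ is an equivalence, with inverse $e_*$. Now apply II.b.2. ∎

**II.c.2. Fact.** *If $\Phi$ is connected and $\Gamma$ has a non-trivial finite quotient, then some germ of a vector bundle along $Y$ does not come from $\mathrm{Refl}(X)$.*

*Proof.* The lifts of the right translations by $H$ to the universal cover $\tilde\Phi$ form a complex Lie group, which sits in an extension
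$$1\to\Gamma\to\tilde H\to H\to1.$$
We first find a finite dimensional holomorphic representation $\sigma$ of $\tilde H$ which is non-trivial on $\Gamma$.

As $\Gamma$ is finitely generated, it has a proper characteristic subgroup $\Gamma_0$ of finite index. Put $E=\tilde H/\Gamma_0$ and $Q=\Gamma/\Gamma_0$. The inverse image $\Lambda'\subset E$ of $\Lambda$ is a discrete normal subgroup of $E$. It is finitely generated with finite commutator subgroup, so its centre has finite index. Hence it has a torsion free characteristic subgroup $\Lambda_0$ of finite index.

The finite group $Q$ injects into $E/\Lambda_0$. The latter has finitely many components, and its identity component is a finite cover of $P$, hence a linear algebraic group. By induction from the identity component it has a faithful representation. This gives $\sigma:\tilde H\to GL(W)$.

Let $\mathbb L$ be the local system $(\tilde\Phi\times W)/\Gamma$ on $\Phi$. The diagonal action of $\tilde H$ induces an action of $H$ on $\mathbb L$. In flat local frames it is given by matrices which are holomorphic in $h$ and locally constant in $\phi$. So the sheaves $\mathcal O_U\boxtimes\mathbb L$ on the charts (II.1) glue to a locally free object $\mathcal M\in\mathcal C(G)$.

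Its monodromy along the fibres of $e$ is non-trivial, so $\mathcal M$ is not of the form $e^{-1}\mathcal E$. By II.b.2 its germ along $Y$ does not come from $X$. ∎

## III. Formal bundles

### III.a. Families

**III.a.1. Set Up.** Let $I$ be the ideal of $Y$, and let $Y_j$ be defined by $I^{j+1}$. By GAGA on each $Y_j$, algebraic and analytic formal bundles are the same.

Let $(T,0)$ be a germ of a complex space, possibly non-reduced. A *family over $T$* is a compatible system $\mathcal V=(\mathcal V_j)$ of vector bundles on the germs of $Y_j\times T$ along $Y\times0$. Its *central fibre* is the formal bundle obtained by restricting to $0$.

**III.a.2. Fact.** *Let $\mathcal V$ be a family. For $j\ge j_0$, where $j_0$ depends only on the central fibre:*

*(a) $R\Gamma(Y\times T,\mathcal V_0\otimes S^jN^\vee)$ is represented, compatibly with base change, by a complex of finite free $\mathcal O_T$-modules in degrees $\ge2$.*

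*(b) The finite $\mathcal O_T$-module $\mathsf H(\mathcal V)=\Gamma(Y_j\times T,\mathcal V_j)$ is independent of $j$.*

*Proof.* Let $B$ be a vector bundle on $Y$. By Serre duality, $H^i(Y,B\otimes S^jN^\vee)$ is dual to
$$H^{d-i}\big(\mathbf P,\ B^\vee\otimes\omega_Y\otimes\gamma^*\mathcal O(j)\big).$$
Since $R^q\gamma_*=0$ for $q>k$, Serre vanishing shows that this is zero for $d-i>k$ and $j\gg0$. This includes $i=0,1$.

Cohomology and base change gives (a). Since $I^j/I^{j+1}=S^jN^\vee$, (b) follows. ∎

**III.a.3. Fact.** *Every formal bundle $E$ is the central fibre of a family $\mathcal U$ over a germ $S$ which is versal in the following sense. Let $\mathcal V$ be a family over $T$ with central fibre $E$, and let $T_0\subset T$ be a closed subgerm. Any map $f_0:T_0\to S$, with an isomorphism $\mathcal V|_{T_0}\cong f_0^*\mathcal U$ which is the identity on $E$, extends together with its isomorphism to $T$.*

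*Proof.* Take $j_0$ as in III.a.2 for $\mathcal End\,E$. For $m\gg0$, a basis of sections of $E_{j_0}(m)$ gives a point of a Quot scheme of $Y_{j_0}$. The germ at this point is versal for deformations of $E_{j_0}$, because bases of sections lift.

For $j>j_0$, the obstruction to extending a deformation $\mathcal V_{j-1}$ over a germ $T$ to $Y_j\times T$ lies in
$$H^2(Y\times T,\mathcal End\,\mathcal V_0\otimes S^jN^\vee).$$
By III.a.2(a) this group is a submodule of a finite free module, compatibly with base change. So the vanishing of the obstruction defines a closed subgerm. Over that subgerm the extension is unique up to unique isomorphism.

We obtain a decreasing sequence of closed subgerms of the Quot scheme, which stabilises by Noetherianity. Let $S$ be its limit. Versality follows, since isomorphisms at level $j_0$ lift uniquely by III.a.2(b). ∎

### III.b. Convergence

Choose a basis $\xi_1,\dots,\xi_r$ of $\mathfrak g$. Identify $T=(\mathbb C^r,0)$ with $(G,1)$ by
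$$g(t)=\exp(t_1\xi_1)\cdots\exp(t_r\xi_r),$$
and put $a(x,t)=g(t)x$. Let $\theta_i$ be the lift of $\partial/\partial t_i$ to $X\times T$ which is tangent to the fibres of $a$. These vector fields commute. Any bundle pulled back by $a$ carries canonical commuting lifts $\nabla_i$ of them.

Over each Artinian truncation of $T$, the map $(x,t)\mapsto(a(x,t),t)$ is an automorphism of $\hat X\times T$. So a formal bundle $E$ defines a family $a^*E$ over the formal completion $\hat T$. Its module of sections is $\Gamma(\hat X,E)\otimes\mathbb C[[t]]$.

**III.b.1. Fact.** *If $E$ is a germ of a vector bundle along $Y$, every section of its completion converges.*

*Proof.* Here $a^*E$ is a family over $T$ itself. The module $\mathsf H(a^*E)$ is free, because its completion is. The $\nabla_i$ define a holomorphic flat connection on it.

A formal section of $E$ gives a formal horizontal element of this module, which therefore converges. Restricting it to $Y\times T$ gives a section of $e^*E$ which is constant along the fibres of the submersion $e$. This descends to the required germ. ∎

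Applied to $\mathcal Hom$, this shows that completion is fully faithful. Theorem B is completed by:

**III.b.2. Proposition.** *Every formal bundle $E$ is the completion of a germ.*

*Proof.* We proceed by three claims.

**III.b.3. Claim.** *There is a family $\mathcal V$ over $T$ whose completion along $t=0$ is isomorphic to $a^*E$.*

*Sub-proof.* Take $(S,\mathcal U)$ as in III.a.3, and let $\xi\in\mathfrak g$. The infinitesimal automorphism $1+\varepsilon\xi$ maps $Y_j$ into $Y_{j+1}$. So it pulls $\mathcal U$ back to a family over $S\times\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^2)$.

Versality gives a vector field $\xi_S$ on $S$, and a lift $D$ of the vector field $\xi-\xi_S$ on $X\times S$ to $\mathcal U$. The formal exponential of $tD$ identifies, over $\mathbb C[[t]]$, the pull-back of $\mathcal U$ by $\exp(t\xi)$ with its pull-back by the flow of $\xi_S$. That flow is holomorphic, because $\xi_S$ lifts to a vector field on an ambient smooth germ preserving the ideal of $S$.

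Apply the flows for $\xi_1,\dots,\xi_r$ successively to $0\in S$. This defines a holomorphic map $s:T\to S$, and $\mathcal V=s^*\mathcal U$ is the required family. ∎

Use this isomorphism to transport the $\nabla_i$ to the completion of $\mathcal V$.

**III.b.4. Claim.** *The isomorphism can be chosen so that the $\nabla_i$ converge, as operators $\mathcal V_{j+1}\to\mathcal V_j$.*

*Sub-proof.* The obstruction to a holomorphic lift of $\theta_i$ at level $j$ lies in the finite $\mathcal O_T$-module $H^1(Y_j\times T,\mathcal End\,\mathcal V_j)$. It vanishes modulo every power of the maximal ideal, since a formal lift exists. By Grauert's comparison theorem it is zero.

For $j\ge j_0$, the lifts at level $j$ form a torsor under $\mathsf H=\mathsf H(\mathcal End\,\mathcal V)$, which is independent of $j$. So there are holomorphic lifts $\nabla_i'$, compatible for all $j$. The module $\mathsf H$ is free, since its completion is $\mathrm{End}(E)\otimes\mathbb C[[t]]$.

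Write $\nabla_i=\nabla'_i+A_i$ with $A_i\in\hat{\mathsf H}$. Put $\delta_i=[\nabla_i',\cdot\,]$ and $R_{il}=[\nabla'_i,\nabla'_l]\in\mathsf H$. The $\nabla_i$ commute, so
$$\delta_iA_l-\delta_lA_i+[A_i,A_l]+R_{il}=0.\tag{III.1}$$

Let $T^l=\{t_{l+1}=\dots=t_r=0\}$. By solving formal linear differential equations in $t_1,\dots,t_r$ in turn, change the isomorphism so that $A_l=0$ on $T^l$ for every $l$.

For $i<l$, equation (III.1) on $T^l$ becomes $\delta_lA_i=R_{il}$. This is a linear ordinary differential equation in $t_l$ with holomorphic coefficients. Its initial value is $A_i|_{T^{l-1}}$. Starting from $A_i|_{T^i}=0$, induction on $l$ shows that $A_i$ converges. ∎

**III.b.5. Claim.** *The bundle $\mathcal V_0$ on $Y\times T$ is $e^*E'$ for a germ $E'$ whose completion is $E$.*

*Sub-proof.* A vector field on $Y\times T$ tangent to the fibres of $e$ has the form $\sum f_i\theta_i$. It is tangent to $Y\times T$, so the operator $\sum f_i\nabla_i:\mathcal V_1\to\mathcal V_0$ kills $I\mathcal V_1$.

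We obtain a holomorphic connection on $\mathcal V_0$ along the fibres of $e$. Its completion is the canonical connection on $e^*E$, so it is flat. By Frobenius' theorem, its horizontal sections form a locally free object of the stalk of $\mathcal C$ at $1$. By II.b.1 this is a germ $E'$.

The completion of $Y\times T$ along $Y\times0$ is locally the product of $\hat X$ with a formal polydisc, and $e$ is the projection. So the formal horizontal sections are both $\hat E'$ and $E$. ∎

This proves III.b.2. ∎

### III.c. The effective Lefschetz condition

**III.c.1. Corollary (Theorem C).** *Conditions (1), (2) and (3) of 0.0.2 are equivalent.*

*Proof.* We use that a vector bundle on a Zariski open set extends to a reflexive algebraic sheaf on $X$, and that coherent analytic sheaves on $X$ are algebraic.

Suppose (3) holds. Then (2) is II.c.1. By (2) and III.b.1, the formal sections of a reflexive sheaf on $X$ which is locally free along $Y$ are its global sections. This gives Lef. By III.b.2 and (2), every formal bundle is the completion of such a sheaf. This gives (1).

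Suppose $\pi_1(Y)\to\pi_1(X)$ is not onto. By II.a.2 there is a connected finite étale cover $f:X_1\to X$, of degree greater than 1, to which $Y$ lifts. Near $Y$, the bundle $f_*\mathcal O$ has a section equal to 1 on that sheet and 0 on the others. Since $X_1$ is irreducible, this section extends to no Zariski neighbourhood. So (1) and (2) both fail.

Finally, suppose that $\pi_1(Y)\to\pi_1(X)$ is onto and $\Gamma$ has a non-trivial finite quotient. The germ of II.c.2 shows that (2) fails. If its completion were algebraizable, III.b.1 would identify the germ with the restriction of a reflexive sheaf on $X$, which is impossible. So (1) fails too. ∎
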